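\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\mathbf p}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Canonical tensors and the Le Cam distance between statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Statistically equivalent models have the same canonical tensors. We prove a converse for large samples. The canonical $r$-tensor extends to a tensor $\tau^{r,j}$ on tangent vectors of order $j$. Given two smooth models over the same parameter manifold, let $k$ be the least value of $r+j-3$ for which these tensors differ. Under a Cram\'er condition, the Le Cam distance between samples of size $n$ from the two models has exact order $n^{-k/2}$. The condition is not needed for the lower bound, nor for any rate slower than $1/n$, and it cannot be omitted for faster rates. For arbitrary smooth models with the same Fisher metric we also find the limit of $\sqrt n$ times the one-sided deficiency. It vanishes if and only if the Amari--Chentsov tensors agree and the Efron curvature tensors are ordered. Thus exactly one tensor has to be added to a statistical manifold to obtain a complete invariant at second order.
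\end{abstract}

\noindent{\em MSC2020: 62B11, 62B15, 53B12}

\noindent{\em Keywords: Fisher metric, Amari--Chentsov tensor, statistical curvature, Markov kernel, deficiency}

\section{Introduction}

Information geometry studies a family $(\pb(\xi))_{\xi\in M}$ of probability measures through tensors on the parameter manifold $M$. The basic ones are the \emph{Fisher metric} $\g$ and the \emph{Amari--Chentsov tensor} $T$, which Chentsov \cite{Chentsov} characterized by their invariance under congruent Markov kernels. They are the cases $r=2,3$ of the \emph{canonical tensors} $\tau^r$, the moments of the logarithmic derivative of $\pb$. Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS} constructed these tensors on arbitrary sample spaces, without assuming common null sets, and proved their invariance and the monotonicity of $\g$ in this generality. They later showed that the $\tau^r$ generate all invariant tensor fields on the spaces of measures \cite{SAJL}.

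These results lead from statistics to geometry. The opposite direction asks how much of a model is recorded in its tensors. Lauritzen took the triple $(M,\g,T)$ as the definition of a statistical manifold and asked whether other tensors are significant \cite[p.~212]{Lauritzen}. The question is taken up in \cite[Remark 4.4]{AJLS}, where a statistical meaning is sought for $\tau^r$ with $r\ge4$.

Le Cam's comparison of experiments \cite{LeCam} makes the question precise. Let $\pb$ and $\pb'$ be models over $M$, possibly on different sample spaces, and let $\Theta\subset M$ be compact. Put
\begin{equation}\label{eq:delta}
\delta_n(\pb,\pb'):=\inf_K\sup_{\xi\in\Theta}\bigl\|K_*\pb(\xi)^{\otimes n}-\pb'(\xi)^{\otimes n}\bigr\|,\qquad
\Delta_n:=\max\{\delta_n(\pb,\pb'),\delta_n(\pb',\pb)\},
\end{equation}
where $K$ runs over all Markov kernels and the norm is the total variation. The \emph{deficiency} $\delta_n$ is the error with which a sample of $\pb'$ can be simulated from a sample of $\pb$ when $\xi$ is unknown. The \emph{Le Cam distance} $\Delta_n$ bounds the difference between the two samples in every decision problem with bounded loss. We may then call a tensor significant if it influences the size of $\Delta_n$.

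To first order only the Fisher metric matters; this is the content of the theory of local asymptotic normality \cite{LeCam}. Beyond first order, Michel \cite{Michel}, Suzuki \cite{Suzuki} and Matsuda \cite{Matsuda} compared a model with a statistic of the same model. They showed that an estimator together with the derivatives of the log-likelihood at it is asymptotically sufficient to higher order. Mammen compared two sample sizes of one model \cite{Mammen86} and found an optimal local Gaussian approximation of one-dimensional exponential families \cite{Mammen87}; the latter work is the closest to ours. Efron \cite{Efron} and Amari \cite{Amari} related curvature to the information lost by efficient estimators. We are not aware of a previous determination of the order of $\Delta_n$ for a general pair of models.

We determine this order here. If the tangent vectors in the definition of $\tau^r$ are replaced by differential operators of order at most $j$, one obtains a tensor $\tau^{r,j}$. Its components are the joint moments of log-likelihood derivatives familiar from higher order asymptotics \cite{MC}. We assign to it the \emph{level} $r+j-3$, and let $k$ be the lowest level at which the tensors of $\pb$ and $\pb'$ differ. Theorem~\ref{thm:main} states that for smooth models satisfying a Cram\'er condition
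\begin{equation}\label{eq:intro}
c\,n^{-k/2}\le\Delta_n\le C\,n^{-k/2}\qquad\text{for large }n,
\end{equation}
provided that the difference occurs in the interior of $\Theta$. So every $\tau^{r,j}$ is significant, and these tensors form a complete system of invariants at every order. The Cram\'er condition enters only for the upper bound, and only from the order $1/n$ on. At that order lattice effects appear which no finite set of the tensors detects, cf.\ Example~\ref{ex:lattice}.

Level zero consists of $\g$. Level one consists of $T$ and one more tensor, the \emph{Efron curvature tensor} $H$. In the classical theory of estimation curvature contributes terms of relative order $1/n$, but in $\Delta_n$ it appears already at the order $n^{-1/2}$. The reason is that the observed information \cite{EH} fluctuates on this scale, and an optimal decision need not depend on it smoothly. For any two smooth models with $\g=\g'$, Theorem~\ref{thm:limit} gives the limit of $\sqrt n\,\delta_n(\pb,\pb')$ by a variational formula, and shows that
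\[
\delta_n(\pb,\pb')=o(n^{-1/2})\text{ for all }\Theta\quad\Longleftrightarrow\quad T=T'\text{ and }H\ge H'.
\]
If $\dim M=1$ and $T=T'$, then the limit is $\max_\Theta(\gamma'-\gamma)_+/(\pi\sqrt e)$, where $\gamma,\gamma'$ are Efron's statistical curvatures. The tensor $H$ is not determined by the $\tau^r$, even all of them together, cf.\ Example~\ref{ex:same}.

The plan of the paper is the following. Section~\ref{sec:tensors} introduces the tensors and states the main theorem. Section~\ref{sec:lower} proves the lower bound by means of semiconvex functions of the likelihood ratios. In Section~\ref{sec:upper} we condition a sample on its maximum likelihood estimator and reduce the upper bound to a transport problem. Section~\ref{sec:second} derives a normal form at second order and computes the limit of the deficiency.

\section{Smooth models and their canonical tensors}\label{sec:tensors}

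\subsection{Smooth models}

Throughout, $M$ is a connected manifold without boundary of finite dimension $d\ge1$, and $\Om$ is a measurable space. As in \cite{AJLS}, $\mathcal S^{1/b}(\Om)$ denotes the Banach space of $b$th roots of finite signed measures. The roots dominated by a measure $\mu$ form a closed subspace isometric to $L^b(\Om,\mu)$.

\begin{definition}[Smooth model]
A statistical model $(M,\Om,\pb)$ is called \emph{smooth} if $\pb$ is an injective immersion and $\pb^{1/b}:M\to\mathcal S^{1/b}(\Om)$ is of class $C^\infty$ for every integer $b\ge1$.
\end{definition}

By Taylor's formula, the differentiability requirement holds for a positive smooth density whose logarithmic derivatives have locally bounded moments of all orders. It also allows the null sets to vary, as for the translates of a density proportional to $\exp(-1/(1-\omega^2))$ on $(-1,1)$.

\begin{lemma}\label{lem:version}
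A smooth model can be written as $\pb(\xi)=p(\cdot;\xi)\mu$ in such a way that $s_b:=p^{1/b}$ is smooth in $\xi$ for all $\omega\in\Om$ and $b\ge2$. For each closed coordinate ball $U$ and each $N$, the function $G(\omega):=\|s_b(\omega;\cdot)\|_{C^N(U)}$ lies in $L^b(\Om,\mu)$.
\end{lemma}

\begin{proof}
A measure $\mu$ dominating $\pb(\xi)$ for a countable dense set of $\xi$ dominates the model. By Fubini's theorem, a smooth map $U\to L^b(\mu)$ belongs to $W^{m,b}(U;L^b(\mu))=L^b(\mu;W^{m,b}(U))$ for all $m$. The Sobolev embedding gives a version $s_b$ which is smooth in $\xi$ and has $G\in L^b(\mu)$. The functions $s_b^b$ obtained for all $b$ and for a countable cover by balls are continuous in $\xi$ and agree almost everywhere. Hence they agree for all $\xi$ outside a single $\mu$-null set, on which we set them equal to zero.
\end{proof}

Let $\ell:=\log p$ where $p>0$, and let $\E$ denote the expectation at the parameter under consideration. A derivative of $\ell$ of order $j\le N$ is $s_b^{-j}$ times a homogeneous polynomial of degree $j$ in $s_b$ and its derivatives. Thus
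\begin{equation}\label{eq:G}
|\partial^j\ell|\le C(G/s_b)^j,\qquad \E\,(G/s_b)^b\le\int G^b\,d\mu .
\end{equation}
As $b$ is arbitrary, the derivatives of $\ell$ have locally bounded moments of all orders. For large $b$, a product of such derivatives times $p$ is a homogeneous polynomial of degree $b$ in $s_b$ and its derivatives, and this polynomial vanishes where $p=0$. So all joint moments are smooth in $\xi$ and may be differentiated under the integral.

\subsection{Canonical tensors of higher order}

Let $T^j_\xi M$ be the space of \emph{tangent vectors of order $j$}, that is, of linear differential operators at $\xi$ of order at most $j$ which annihilate the constants.

\begin{definition}[Canonical tensors, order of contact]
For $r\ge2$ and $j\ge1$ let
\[
\tau^{r,j}(V_1,\dots,V_r):=\int_\Om (V_1\ell)\cdots(V_r\ell)\,d\pb(\xi),\qquad V_i\in T^j_\xi M.
\]
The \emph{level} of $\tau^{r,j}$ is $r+j-3$. The \emph{order of contact} of two smooth models over $M$ is the lowest level of a tensor $\tau^{r,j}$ in which they differ at some point, and is $\infty$ if there is none.
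\end{definition}

Thus $\tau^{r,1}=\tau^r$, $\tau^{2,1}=\g$ and $\tau^{3,1}=T$. A prime marks the objects belonging to the second model.

Suppose that all tensors of level less than $k$ agree at a point. The Bartlett identity $\int\partial^jp\,d\mu=0$ expresses $\E\,\partial^j\ell$ through moments of $r\ge2$ derivatives of total order $j$. Each factor has order at most $j-r+1$, so these moments have level at most $j-2$. Consequently, at that point,
\begin{equation}\label{eq:agree}
\begin{array}{c}\text{the joint moments and cumulants of order $r\ge1$ of the derivatives of $\ell$}\\ \text{of order at most $j$ agree for the two models whenever $r+j\le k+2$.}\end{array}
\end{equation}

We use $\g$ to identify vectors with covectors, and let $\nabla$, $\exp$, $\dist$ and $dy$ be its connection, exponential map, distance and volume. Let $\ell_j(\omega;y)$ be the $j$th derivative of $u\mapsto\ell(\omega;\exp_yu)$ at $u=0$, and put $m_j:=\E\ell_j$. Then $m_1=0$ and $m_2=-\g$. For $\Gamma(U,V;W):=\E\,\ell_2(U,V)\ell_1(W)$, the equation $\nabla\g=0$ reads $\Gamma(W,U;V)+\Gamma(W,V;U)+T(U,V,W)=0$. As $\Gamma$ is symmetric in its first two arguments, $\Gamma=-T/2$. The third Bartlett identity now gives $m_3=T/2$. Therefore
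\begin{equation}\label{eq:beta}
\beta:=\ell_2+\g+\tfrac12T(\cdot,\cdot,\ell_1)
\end{equation}
is centred and uncorrelated with $\ell_1$.

\begin{definition}[Efron curvature tensor, cf.\ \cite{Efron,Amari}]
The \emph{Efron curvature tensor} $H$ is the covariance of $\beta$, a positive semidefinite quadratic form on $\operatorname{Sym}^2TM$. If $d=1$, its value on the square of a unit vector is $\gamma^2$, where $\gamma\ge0$ is the \emph{statistical curvature}.
\end{definition}

The tensors of level one are $\tau^{3,1}$ and $\tau^{2,2}$. By (\ref{eq:beta}), the order of contact is at least one iff $\g=\g'$, and at least two iff $(\g,T,H)=(\g',T',H')$.

\subsection{The order of the Le Cam distance}

\begin{definition}[Cram\'er condition]
A smooth model satisfies the \emph{Cram\'er condition} if the following holds for each $j$ and each compact subset of $M$. As $X$ ranges over the random variables $V\ell-\E V\ell$ of variance one, with $V\in T^j_\xi M$ and $\xi$ in that subset,
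\[
\sup_X\E|X|^r<\infty\quad\text{for all }r,\qquad \sup_X\sup_{|t|\ge a}|\E e^{itX}|<1\quad\text{for all }a>0.
\]
\end{definition}

\begin{remark}
The condition holds for every smooth submodel of an open exponential family whose canonical statistic has a Lebesgue density. Indeed, each $X$ is then an affine function of that statistic, and the Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$. It also holds for smooth location families with a positive real analytic density, by \cite[Lemma 2.2]{BG}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\pb$ and $\pb'$ be smooth models over $M$, and let $\Theta\subset M$ be compact.
\begin{enumerate}
\item[(1)] If the two models differ in $\tau^{r,j}$ at an interior point of $\Theta$, then $\liminf_n n^{(r+j-3)/2}\Delta_n>0$.
\item[(2)] If their order of contact is at least $k$ and both satisfy the Cram\'er condition, then $\Delta_n=O(n^{-k/2})$.
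\item[(3)] Without the Cram\'er condition, $\Delta_n=O(n^{-1/2})$ if the order of contact is at least one, and $\Delta_n=O(n^{-1+\eta})$ for every $\eta>0$ if it is at least two.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{sec:lower}, \ref{sec:upper} and \ref{sec:second}, respectively. In the proofs we define $\delta$ and $\Delta$ as in (\ref{eq:delta}) for arbitrary families of finite signed measures indexed by $\Theta$. Since Markov kernels are contractions, the triangle inequality remains valid.

\section{The likelihood function of a large sample}\label{sec:lower}

\subsection{Notation and a Taylor expansion}

We put
\[
\eps:=n^{-1/2},\qquad R:=n^\eta
\]
with a small fixed $\eta>0$. We write $O^*(a)$ for $O(R^Ca)$, where the exponent $C$ depends only on $d$ and $k$. In particular $\eta$ can be chosen so small that all terms $O^*(\eps)$ tend to zero. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. All estimates are uniform for points in a fixed compact neighbourhood of $\Theta$, and $n$ is large.

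Let $P_y:=\pb(y)^{\otimes n}$. For a sample $x=(x_1,\dots,x_n)$ put
\[
L(y):=\sum_i\ell(x_i;y),\qquad Z_j(y):=\eps\sum_i\bigl(\ell_j(x_i;y)-m_j(y)\bigr),\qquad S(y):=Z_1(y).
\]

\begin{lemma}\label{lem:good}
Fix $N$. Outside an event of negligible $P_\xi$-probability,
\begin{enumerate}
\item[(a)] on the closed ball $B(\xi,3R\eps)$, all $p(x_i;\cdot)$ are positive and $|\nabla^j\ell(x_i;\cdot)|\le R$ for $1\le j\le N+1$;
\item[(b)] $|Z_j(\xi)|\le R/10$ for $j\le N$.
\end{enumerate}
Moreover, there is an estimator $\tilde\xi$ such that for $\xi\in\Theta$, outside such an event,
\begin{enumerate}
\item[(c)] $\dist(\tilde\xi,\xi)\le R\eps/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:version} with $N+1$ derivatives. By (\ref{eq:G}), $G(x_i)/s_b(x_i;\xi)\le R^{1/(2N+2)}$ for all $i$, except with probability $O(nR^{-b/(2N+2)})$. On this event $s_b(x_i;\cdot)\ge s_b(x_i;\xi)/2$ on the ball, and (a) follows from (\ref{eq:G}). Here $b$ is arbitrary. Statement (b) holds because the moments of $Z_j(\xi)$ are bounded in $n$.

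As $\pb$ is an injective immersion and $\Theta$ is compact, there is a finite vector $h$ of indicator functions with $|\E_\xi h-\E_yh|\ge c\dist(\xi,y)$ for $\xi,y\in\Theta$. Indeed, finitely many indicators achieve this near the diagonal, and finitely many more separate the remaining pairs. Let $\tilde\xi$ be a point of a finite $\eps$-net of $\Theta$ at which the mean of $h$ is closest to the empirical mean. Then (c) follows from Hoeffding's inequality.
\end{proof}

If the bounds in (a) hold on $B(y,R\eps)$, then for $|u|\le R$
\begin{equation}\label{eq:taylor}
L(\exp_y\eps u)-L(y)=\sum_{j=1}^N\frac1{j!}\bigl(\eps^{j-2}m_j+\eps^{j-1}Z_j\bigr)(u,\dots,u)+O^*(\eps^{N-1}).
\end{equation}
Lemma~\ref{lem:good} and (\ref{eq:taylor}) remain true if $\ell_j$ is defined by means of any other fixed Riemannian metric.

\subsection{The lower bound}

\begin{lemma}\label{lem:semiconvex}
Let the families $(Q_0,\dots,Q_m)$ and $(Q'_0,\dots,Q'_m)$ of probability measures have Le Cam distance $\Delta$. Let $\lambda:=(\log dQ_a/dQ_0)_{a=1}^m$, and define $\lambda'$ likewise. If $\Psi\in C^2(\R^m)$ is supported in a fixed ball, $|\Psi|,|\nabla\Psi|\le1$ and $\nabla^2\Psi\ge-I$, then
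\[
\Bigl|\int\Psi(\lambda)\,dQ_0-\int\Psi(\lambda')\,dQ_0'\Bigr|\le C\Delta,
\]
where $C$ depends only on $m$ and the ball, and $\Psi(\lambda):=0$ if a coordinate of $\lambda$ is $-\infty$.
\end{lemma}

\begin{proof}
Let $Q:=\sum_aQ_a$. The vector $t:=(dQ_a/dQ)_a$ takes values in the simplex. A convex function $h$ on the simplex with bounded values and bounded Lipschitz constant is a supremum of linear forms with bounded coefficients. Hence $\int h(t)\,dQ$ is the optimal gain in a decision problem with a bounded gain function, and it changes by $O(\Delta)$ on passing to the second family. Now $\int\Psi(\lambda)\,dQ_0=\int h_1(t)\,dQ$ with $h_1(t):=t_0\Psi((\log t_a/t_0)_a)$. This function is supported in a fixed compact subset of the open simplex, and its Hessian is bounded below. So for a fixed large $C$ we may take $h=C|t|^2$ and $h=C|t|^2+h_1$, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
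Let $\xi$ be the given point. We may assume that $k:=r+j-3$ is the lowest level at which the tensors differ at $\xi$, so that (\ref{eq:agree}) holds there. We use normal coordinates of $\g$ for both models. Since $j\le k+1$, the means $m_1,\dots,m_j$ agree.

Let $N:=k+3$, and choose points $u_0=0,u_1,\dots,u_m$ which are unisolvent for the polynomials of degree at most $N$. We apply Lemma~\ref{lem:semiconvex} to the parameters $\exp_\xi(\eps u_a)\in\Theta$. By (\ref{eq:taylor}), interpolation gives affine functions $\zeta_1,\dots,\zeta_j$ of $\lambda$ such that, outside an event of negligible probability,
\begin{equation}\label{eq:zeta}
\zeta_i(\lambda)=\eps^{i-1}Z_i+O^*(\eps^{k+2}),\qquad \lambda_a=S(u_a)+\tfrac12m_2(u_a,u_a)+O^*(\eps).
\end{equation}
The $\zeta_i$ are the same for both models, their linear parts do not depend on $n$, and their constant terms are bounded.

For a fixed $\chi\in C_c^\infty$ put
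\[
\Psi_0:=\sum_{i\le j}\eps^{i-1}\sqrt{1+|\zeta_i/\eps^{i-1}|^2},\qquad
\Psi_1:=\eps^{j-1}\chi\bigl(\zeta_1,\zeta_2/\eps,\dots,\zeta_j/\eps^{j-1}\bigr).
\]
Both functions have bounded gradients, and $\Psi_0$ is convex. On the support of $\Psi_1$, the Hessians with respect to $\zeta$ satisfy
\[
\nabla^2\Psi_0(v,v)\ge c\sum_i\eps^{1-i}|v_i|^2,\qquad |\nabla^2\Psi_1(v,v)|\le C\sum_i\eps^{j+1-2i}|v_i|^2\le C\sum_i\eps^{1-i}|v_i|^2 .
\]
So $C_1\Psi_0+\Psi_1$ is convex for some $C_1$ independent of $n$. Let $\vartheta\ge0$ be a fixed function in $C_c^\infty(\R^m)$ which equals one on a large ball. Lemma~\ref{lem:semiconvex} applies to fixed multiples of $\vartheta\Psi_0$ and $\vartheta(C_1\Psi_0+\Psi_1)$. By (\ref{eq:zeta}), $\vartheta(\lambda)=1$ whenever $S$ lies in a given bounded set, apart from a negligible event. Subtracting, we obtain
\begin{equation}\label{eq:test}
\eps^{j-1}\bigl|\E\chi(Z_1,\dots,Z_j)-\E\chi(Z'_1,\dots,Z'_j)\bigr|\le C\Delta_n+o(\eps^k).
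\end{equation}

The vectors $Y:=(\ell_i-m_i)_{i\le j}$ and $Y'$ have the same moments of order less than $r$, whereas the polynomial $q(t):=\E\la t,Y\ra^r-\E\la t,Y'\ra^r$ is not zero. If $r=2$, the central limit theorem gives different Gaussian limits. For a suitable $\chi$, the difference in (\ref{eq:test}) then has a nonzero limit.

If $r\ge3$, let $\mathcal N$ be the common Gaussian limit. Replace the $n$ summands one at a time and expand $\chi$ to order $r$. The sum of the remaining $n-1$ terms converges in law to $\mathcal N$, uniformly in the position of the replacement. Hence the difference in (\ref{eq:test}) is
\[
\frac{\eps^{r-2}}{r!}\bigl(\E[(q(\partial)\chi)(\mathcal N)]+o(1)\bigr).
\]
The functional $\chi\mapsto\E[(q(\partial)\chi)(\mathcal N)]$ is not zero, since its Fourier transform is a nonzero polynomial times the characteristic function of $\mathcal N$. In both cases (\ref{eq:test}) gives $\Delta_n\ge c\,\eps^{j-1+r-2}=c\,\eps^k$.
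\end{proof}

The same lemma shows that part (2) of Theorem~\ref{thm:main} fails for every $k\ge3$ if the Cram\'er condition is omitted, and that the exponent one in part (3) cannot be increased.

\begin{example}\label{ex:lattice}
Let $M=\Theta$ be the circle. Let $f$ be the probability density proportional to $(2+\cos\omega)^b$ with respect to Haar measure, where $b\ge1$ is an integer, and let $\pb'(\xi)$ have the density $f(\omega-\xi)$. The points at which $f'/f$ is rational are dense. The origin lies in the interior of the convex hull of the curve $(\cos a\omega,\sin a\omega)_{1\le a\le b+1}$. Hence there are finitely many such points $\omega_i$ and weights $w_i>0$ which integrate all trigonometric polynomials of degree at most $b+1$ exactly. Let $\pb(\xi)$ give the mass $w_if(\omega_i-\xi)$ to $\omega_i$.

Both models are smooth, since in both the mean of $e^{i\omega}$ is a positive multiple of $e^{i\xi}$. If a product of derivatives of $\log f$ has total order at most $b$, then multiplying it by $f$ gives a trigonometric polynomial of degree at most $b$. So the tensors $\tau^{r,j}$ agree for $rj\le b$, and the order of contact is as large as we wish.

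Nevertheless $\Delta_n\ge c/n$. At $\xi=0$ there is a $t\neq0$ such that $t\ell_1$ takes values in $2\pi\mathbb Z$ for the first model. Apply Lemma~\ref{lem:semiconvex} to a fixed multiple of $\eps^2\vartheta\cos(t\zeta_1/\eps)$, with $\vartheta$ and $\zeta_1$ as above. By (\ref{eq:zeta}), the expectation of $\vartheta\cos(t\zeta_1/\eps)$ equals $\E\,\vartheta_0(S)\cos(tS/\eps)+o(1)$ for some $\vartheta_0\in C_c^\infty(\R)$. For the first model the cosine equals one, and the limit is positive. For the second, the characteristic function $\psi$ of the score has $|\psi(t)|<1$, and so $\E\,\vartheta_0(S)e^{itS/\eps}=\int\hat\vartheta_0(s)\psi(t+\eps s)^n\,ds\to0$.
\end{example}

\section{Conditioning on the estimator}\label{sec:upper}

\subsection{Reduction to the shape of the likelihood}

Fix $k\ge1$, put $N:=k+2$, and let $\eps^{k+1}\le\sigma\le R^2\eps$. We write $\varphi$ for the standard Gaussian density on a Euclidean space, $\varphi_\sigma$ for the one with covariance $\sigma^2I$, and
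\[
u=u(y,\xi):=\eps^{-1}\exp_y^{-1}\xi\in T_yM.
\]
Let $E_y$ be the set of samples for which the bounds of Lemma~\ref{lem:good}(a) hold on $B(y,R\eps)$, $|Z_j(y)|\le R^3$ for $j\le N$, and $|S(y)|\le R\sigma$. Put
\[
\nu^0_y:=(2\pi)^{d/2}\varphi_\sigma(S(y))\,P_y,\qquad \nu_y:=\one_{E_y}\nu_y^0 .
\]
Up to normalization, $\nu_y$ is the law of a sample conditioned on $y$ being almost a critical point of the likelihood. By Lemma~\ref{lem:good}, $\nu_y^0-\nu_y$ is negligible, also after multiplication by a polynomial in the $Z_j$. For $x\in E_y$ and $|u|\le R$ let
\begin{align*}
J_y&:=\det\bigl(-\eps^2\nabla^2L(y)\bigr)=\det\bigl(I-\eps Z_2(y)\bigr),\\
\Phi_y(x;u)&:=(2\pi)^{-d/2}J_y\exp\bigl(L(\exp_y\eps u)-L(y)-\la S(y),u\ra\bigr),
\end{align*}
and define measures on $M\times\Om^n$ by
\begin{equation}\label{eq:F}
F_\xi(dy,dx):=\eps^{-d}\one_{\{|u|\le R\}}\Phi_y(x;u)\,\nu_y(dx)\,dy .
\end{equation}
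This is a smoothed form of Skovgaard's formula \cite{Skovgaard} for the intensity of the critical points of the likelihood, which is related to the $p^*$-formula of Barndorff-Nielsen \cite{BN}.

\begin{proposition}\label{prop:reduction}
For $\xi\in\Theta$ the following hold.
\begin{enumerate}
\item[(1)] The image of $F_\xi$ under $(y,x)\mapsto x$ is within $O^*(\eps\sigma)$ of $P_\xi$.
\item[(2)] There is a Markov kernel, independent of $\xi$, which maps $P_\xi$ to within $O^*(\eps\sigma)$ of $e^{\la S,u\ra}F_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\Lambda(x;y):=\eps^{-d}\varphi_\sigma(S(y))J_y\one_{E_y}(x)$ we have the identity
\begin{equation}\label{eq:identity}
e^{\la S,u\ra}F_\xi(dy,dx)=\one_{\{|u|\le R\}}\Lambda(x;y)\,dy\,P_\xi(dx).
\end{equation}
The function $\Lambda$ is bounded by a power of $n$, and $|\la S,u\ra|\le R^2\sigma$ on the support of $F_\xi$. We may therefore discard the exceptional event of Lemma~\ref{lem:good}. Fix a sample $x$ satisfying (a)--(c).

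By (a), the derivative of $Z_j$ on $B(\xi,2R\eps)$ is $O(R/\eps)$, so that $|Z_j|=O(R^2)$ there. For $y$ in this ball, $x\in E_y$ is thus equivalent to $|S(y)|\le R\sigma$. Write $y=\exp_\xi(\eps v)$ with $|v|\le2R$, and let $s(v)$ be the coordinate vector of $S(y)=\eps\,dL(y)$ in a smooth orthonormal frame. Then
\[
Ds=\eps^2\nabla^2L(y)\circ d_{\eps v}\exp_\xi+O(\eps|s|)=-I+O^*(\eps).
\]
So $s$ is a diffeomorphism onto its image. As $|s(0)|\le R/10$, the ball $\{|s|\le R\sigma\}$ is the image of a set of diameter $O(R\sigma)$ contained in $\{|v|\le R/5\}$. On this set
\[
\Lambda(x;y)\,dy=(1+O^*(\eps\sigma))\,\varphi_\sigma(s)\,ds .
\]
Moreover $u=u_0+O(R\sigma)$ there for a constant vector $u_0$, whence $e^{-\la S,u\ra}=1-\la s,u_0\ra+O^*(\sigma^2)$. The linear term integrates to zero, and $\sigma^2=O^*(\eps\sigma)$. Thus both $\Lambda$ and $e^{-\la S,u\ra}\Lambda$ have integral $1+O^*(\eps\sigma)$ over $B(\xi,R\eps)$. By (\ref{eq:identity}), this proves (1).

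For (2), keep $x$ and draw $y$ from the density proportional to $\Lambda(x;y)\one_{\{\dist(y,\tilde\xi)\le R\eps\}}$; if this function has integral zero, choose $y$ arbitrarily. By (c) and the location of the set found above, this function equals $\Lambda(x;y)\one_{\{|u|\le R\}}$. The claim follows from (\ref{eq:identity}).
\end{proof}

\begin{lemma}\label{lem:transport}
Let $F$ and $F'$ be two families of the form (\ref{eq:F}) for the same metric, with probability measures $\nu_y,\nu_y'$ and arbitrary real densities $\Phi,\Phi'$. Let $\pi_y$ be a coupling of $\nu_y$ and $\nu'_y$ which can be generated from either marginal by a Markov kernel, measurably in $y$. Suppose that
\[
\int|\Phi_y(x;u)-\Phi'_y(x';u)|\,d\pi_y\le\alpha\,\varphi(u)(1+|u|)^c\qquad\text{for }|u|\le R.
\]
Then these kernels, applied with $y$ kept fixed, map each of $F_\xi$, $F'_\xi$ to within $O(\alpha)$ of the other.
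\end{lemma}

\begin{proof}
The image of $F_\xi$ and the measure $F'_\xi$ are the $(y,x')$-marginals of $\eps^{-d}\one_{\{|u|\le R\}}\Phi\,d\pi_y\,dy$ and of $\eps^{-d}\one_{\{|u|\le R\}}\Phi'\,d\pi_y\,dy$. Integrate the assumed bound over $y$, using $|u|=\dist(y,\xi)/\eps$. The other direction is symmetric.
\end{proof}

Our couplings will come from optimal couplings of Euclidean statistics to which Gaussian noise has been added. The law of the sample given such a statistic is provided by Bayes' formula, so no disintegration on $\Om^n$ is required. Optimal couplings can be chosen measurably in $y$ \cite[Corollary 5.22]{Villani}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume $k\ge1$, so that $\g=\g'$. Take $\sigma:=\eps^{k+1}$. By Proposition~\ref{prop:reduction}, $\Delta(P,F)$ and $\Delta(P',F')$ are $O^*(\eps^{k+1})$, hence $O(\eps^k)$. It remains to compare $F$ and $F'$.

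By (\ref{eq:taylor}), $\log(\Phi/\varphi)=O^*(\eps)$. By (\ref{eq:agree}), $m_j=m_j'$ for $j\le k+1$. Using (\ref{eq:taylor}) once more, we get for $x\in E_y$, $x'\in E'_y$ and $|u|\le R$
\begin{equation}\label{eq:cost}
|\Phi_y(x;u)-\Phi'_y(x';u)|\le C\varphi(u)(1+|u|)^{k+2}\Bigl(\eps^k+\sum_{j=2}^{k+1}\eps^{j-1}|Z_j-Z_j'|\Bigr).
\end{equation}
In view of Lemma~\ref{lem:transport}, it suffices to prove two things: that the masses of $\nu_y$ and $\nu'_y$ tend to one and differ by $O(\eps^k)$, and that the normalized measures have a coupling under which the sum in (\ref{eq:cost}) has mean $O(\eps^k)$.

Apply the Gram--Schmidt process in $L^2(\pb(y))$ to the components of $\ell_1-m_1,\dots,\ell_{k+1}-m_{k+1}$, in this order, discarding dependent ones. This gives orthonormal blocks $X_1=\ell_1,X_2,\dots,X_{k+1}$. For $W_j:=\eps\sum_iX_j(x_i)$ we have $Z_j=\sum_{i\le j}\Gamma_{ji}W_i$ almost surely, with bounded matrices $\Gamma_{ji}$. By (\ref{eq:agree}), the block sizes and the $\Gamma_{ji}$ with $j\le k$ are the same for both models. So are the cumulants of $(X_1,\dots,X_j)$ of order at most $k+2-j$.

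Let $\tilde W$ arise from $W$ by adding independent Gaussian noise of covariance $\sigma^2I$, and let $f_j$ be the density of $(\tilde W_1,\dots,\tilde W_j)$ under $P_y$. We claim that, uniformly in $w$,
\begin{equation}\label{eq:edgeworth}
f_j(w)=\varphi(w)\Bigl(1+\sum_{a=1}^k\eps^aQ_{j,a}(w)\Bigr)+O(\eps^{k+1}).
\end{equation}
Here the Edgeworth polynomial $Q_{j,a}$ has bounded coefficients and is determined by the cumulants of order at most $a+2$.

Indeed, the Cram\'er condition bounds all moments of the $X_i$. By \cite[Theorem 9.10]{BR}, for $|t|\le c/\eps$ the characteristic function of $(W_1,\dots,W_j)$ differs from the Fourier transform of the main term by at most $C\eps^{k+1}(1+|t|)^Ce^{-|t|^2/4}$. For $|t|\ge c/\eps$ the Cram\'er condition bounds it by $(1-c')^n$. The factor $e^{-\sigma^2|t|^2/2}$ due to the noise makes the second range negligible, and it changes the integral over the first range by $O(\sigma^2)$. Fourier inversion gives (\ref{eq:edgeworth}).

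Now $(2\pi)^{d/2}f_j(0,\cdot)$ is the density of $(\tilde W_2,\dots,\tilde W_j)$ under $\nu^0_y$, and the region $|w|>R$ contributes negligibly to its moments. For $j\le k$ we have $Q_{j,a}=Q'_{j,a}$ whenever $a\le k-j$. Integrating (\ref{eq:edgeworth}) over $|w|\le R$ therefore yields
\begin{equation}\label{eq:marginals}
\int(1+|w|)\,|f_j(0,w)-f'_j(0,w)|\,dw=O(\eps^{k+1-j}),\qquad 1\le j\le k.
\end{equation}
The case $j=1$ gives the assertion about the masses. Also, (\ref{eq:edgeworth}) with $j=k+1$ shows that $|Z_{k+1}|$ and $|Z'_{k+1}|$ have bounded integrals under $\nu_y$ and $\nu_y'$. This takes care of the last term of the sum in (\ref{eq:cost}) for any coupling.

Let $\psi(w_2,\dots,w_k)$ be $1$-Lipschitz for the metric $\sum_j\eps^{j-1}|w_j-w'_j|$. Then $\psi-\psi(0)=\sum_{j=2}^k\psi_j$, where
\[
\psi_j:=\psi(w_2,\dots,w_j,0,\dots,0)-\psi(w_2,\dots,w_{j-1},0,\dots,0).
\]
The function $\psi_j$ depends only on $w_2,\dots,w_j$ and is bounded by $\eps^{j-1}|w_j|$. By (\ref{eq:marginals}), the means of $\psi$ under the normalized measures $\nu_y$ and $\nu'_y$ differ by $O(\eps^k)$. The Kantorovich--Rubinstein theorem provides a coupling with $\sum_{j=2}^k\eps^{j-1}\E|\tilde W_j-\tilde W'_j|=O(\eps^k)$. Finally, $|S|,|S'|\le R\sigma$, and so for $j\le k$
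\[
\E|Z_j-Z_j'|\le C\sum_{i=2}^j\E|\tilde W_i-\tilde W'_i|+O^*(\sigma).
\]
As $\eps^{j-1}\le\eps^{i-1}$ for $i\le j$, this completes the proof.
\end{proof}

\begin{example}
Every exponent in (\ref{eq:intro}) occurs. Let $M=\R$. An observation consists of a precision $\theta\in[1,2]$, drawn from a fixed density, and a normal variable $\omega$ with mean $\xi$ and variance $1/\theta$. Then $\partial_\xi\ell=\theta(\omega-\xi)$ and $\partial_\xi^2\ell=-\theta$ have a joint density independent of $\xi$, and the higher derivatives vanish. So the Cram\'er condition holds. Moreover, $\E(\partial_\xi\ell)^{2s}(\partial_\xi^2\ell)^t$ is a fixed nonzero multiple of $\E\theta^{s+t}$. If two densities for $\theta$ first differ in their moment of order $k+1$, then the order of contact is $k$, and $\Delta_n$ has the exact order $n^{-k/2}$ on every compact interval.
\end{example}

\section{Curvature and the deficiency at second order}\label{sec:second}

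From now on the Cram\'er condition is not assumed. In particular, the sample spaces may be finite, and the rank of $H$ may vary.

\subsection{A normal form}

For a Euclidean space $V$, a symmetric $2$-form $A$ and a symmetric $3$-form $T$ on $V$, put
\[
w_{A,T}(u):=\varphi(u)\Bigl(\tfrac12\bigl(A(u,u)-\tr A\bigr)+\tfrac1{12}T(u,u,u)\Bigr).
\]
Let $\mathcal N_H$ be the centred Gaussian measure with covariance $H$ on the symmetric $2$-forms. On the total space of $\operatorname{Sym}^2T^*M$ we define the signed measures
\begin{equation}\label{eq:normal}
G_\xi(dy,dA):=\eps^{-d}\one_{\{|u|\le\log n\}}\bigl(\varphi(u)+\eps\,w_{A,T_y}(u)\bigr)\,\mathcal N_{H_y}(dA)\,dy,\qquad u=u(y,\xi).
\end{equation}
They depend only on $n$ and $(\g,T,H)$. One may think of $y$ as the estimator and of $\g-\eps A$ as the observed information.

\begin{theorem}[Normal form]\label{thm:normal}
For every smooth model and every compact $\Theta$, we have $\Delta(P,G)=O(n^{-1+\eta})$ for all $\eta>0$.
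\end{theorem}

We use Section~\ref{sec:upper} with $k=1$ and $\sigma:=R^2\eps$. Let $B:=\eps\sum_i\beta(x_i;y)$. Add independent Gaussian noise of covariance $\sigma^2I$ to $(S,B)$, call the result $(\tilde S,\tilde B)$, and let $f(s,A)$ be its density under $P_y$. By $W_1$ we denote the Wasserstein distance of order one.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] $\int f(0,A)\,dA=(2\pi)^{-d/2}+O^*(\eps^2)$.
\item[(b)] $\int|f(s,A)-f(0,A)|\,dA=O^*(|s|)$, up to a negligible term.
\item[(c)] The probability measure proportional to $f(0,\cdot)$ has $W_1$-distance $O^*(\eps)$ from $\mathcal N_{H_y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncate the summand $X=(\ell_1,\beta)$ at norm $R$ and recentre it. This has a negligible effect on the assertions and on the moments of $X$, and we suppress such errors. So $|X|\le2R$, and the variance of $\la\zeta,X\ra$ is $q(\zeta)=|t|^2+H(t',t')$ for $\zeta=(t,t')$.

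For $|\zeta|\le c/R$, Taylor's formula and $\E|X|\la\zeta,X\ra^2\le2Rq(\zeta)$ give $\nabla\log\E e^{i\la\zeta,X\ra}=-\frac12\nabla q+O(Rq)$. Hence, for $|\zeta|\le c/(R\eps)$ with $c$ small, the characteristic function of $(S,B)$ is $e^{-q/2+\psi}$ with
\begin{equation}\label{eq:psi}
|\nabla\psi|\le CR\eps\,q,\qquad|\psi|\le q/4 .
\end{equation}
Outside this ball $\sigma|\zeta|\ge cR$. There the factor $e^{-\sigma^2|\zeta|^2/2}$ makes all of the following Fourier integrals negligible.

Since $\psi(t,0)=-i\eps T(t,t,t)/6+O(\eps^2|t|^4)$ and the cubic term is odd, Fourier inversion gives (a).

Let $v:=\det(H+\sigma^2I)^{1/2}$, and let $f_B$ be the density of $\tilde B$. For fixed $a\ge0$, the integral of $q^ae^{-q/4-\sigma^2|\zeta|^2/2}$ is $O(1/v)$. By (\ref{eq:psi}), $|\psi(t,t')-\psi(0,t')|\le CR\eps|t|q(\zeta)$. Fourier inversion therefore gives
\[
|\nabla_sf(s,A)|\le C/v,\qquad\bigl|f(0,A)-\varphi_{\sqrt{1+\sigma^2}}(0)f_B(A)\bigr|\le CR\eps/v .
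\]
The ellipsoid $\{|(H+\sigma^2I)^{-1/2}A|\le R\}$ has volume $O^*(v)$, and $|A|=O(R)$ on it. The vector $(H+\sigma^2I)^{-1/2}B$ has bounded variance, and its summands are bounded by $2R\eps/\sigma=2/R$. By Bernstein's inequality, the complement of the ellipsoid contributes negligibly to the moments of $f_B$, and hence to those of $f(s,\cdot)\le\sigma^{-d}f_B$.

Integration over the ellipsoid now proves (b). It also shows that the measure in (c) has $W_1$-distance $O^*(\eps)$ from the law of $\tilde B$. Finally we use Zhai's theorem \cite[Theorem 1.1]{Zhai}: a normalized sum of $n$ i.i.d.\ centred vectors in $\R^m$ of norm at most $b$ is within $5\sqrt m\,b(1+\log n)/\sqrt n$ of the Gaussian with the same covariance, in the quadratic Wasserstein distance. Applied to $B$, this gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
On $E_y$ we have $S=O^*(\eps)$, whence $Z_2=B+O^*(\eps)$ by (\ref{eq:beta}). Since $m_3=T/2$, the expansion (\ref{eq:taylor}) gives
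\[
\Phi_y(x;u)=\bigl(\varphi(u)+\eps w_{B,T}(u)\bigr)\bigl(1-\tfrac\eps2\tr B\bigr)+O^*(\eps^2)\varphi(u).
\]
The density of $\tilde B$ under $\nu^0_y$ is $(2\pi)^{d/2}f(0,\cdot)$. By Lemma~\ref{lem:local}(a) and (c), $\nu_y^0$ has mass $1+O^*(\eps^2)$, and $\int\tr B\,d\nu_y^0=O^*(\eps)$. So the measure $(1-\frac\eps2\tr B)\nu_y$ has mass $1+O^*(\eps^2)$. Let $\bar\nu_y$ be its normalization.

Under $\bar\nu_y$, the law of $\tilde B$ still has $W_1$-distance $O^*(\eps)$ from $\mathcal N_{H_y}$. Composing $x\mapsto\tilde B$ with an optimal coupling, we couple $x\sim\bar\nu_y$ and $A\sim\mathcal N_{H_y}$ so that $\E|B-A|=O^*(\eps)$. The difference between the cutoffs $R$ and $\log n$ is negligible. By Lemma~\ref{lem:transport}, the two kernels of this coupling map each of $F_\xi$, $G_\xi$ to within $O^*(\eps^2)$ of the other. Together with Proposition~\ref{prop:reduction}(1), this gives $\delta(G,P)=O^*(\eps^2)$.

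For the other direction we use Proposition~\ref{prop:reduction}(2). It remains to show that the image of $(e^{\la S,u\ra}-1)F_\xi$ under $(y,x)\mapsto(y,\tilde B)$ has norm $O^*(\eps^2)$. On $E_y$ both $e^{\la S,u\ra}-1$ and $\Phi/\varphi-1$ are $O^*(\eps)$, so we may replace $\Phi$ by $\varphi$. The identity
\[
e^{\la S,u\ra}\varphi_\sigma(S)=e^{\sigma^2|u|^2/2}\varphi_\sigma(S-\sigma^2u)
\]
shows that we may also replace $\nu_y$ by $\nu_y^0$. It further shows that, for fixed $y$, the image then has the density
\[
(2\pi)^{d/2}\eps^{-d}\varphi(u)\bigl(e^{\sigma^2|u|^2/2}f(\sigma^2u,\cdot)-f(0,\cdot)\bigr).
\]
By Lemma~\ref{lem:local}, the bracket has $L^1$-norm $O^*(\eps^2)$. Since $\eta$ in the definition of $R$ is arbitrarily small, the theorem follows.
\end{proof}

\subsection{The limit of the deficiency}

We write $\la f,w\ra:=\int_Vfw\,du$. Call a finite family of measurable functions $f_i:V\to[-1,1]$ \emph{balanced} if all $f_i*\varphi$ attain their maximum at the origin, with the same maximal value. Such a family describes decisions which are equally good for the Gaussian shift model, and which cannot be improved by a translation.

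\begin{definition}
For two pairs $(T,H)$ and $(T',H')$ on $V$ let
\begin{equation}\label{eq:D}
D:=\sup_\rho\Bigl(\int\rho(A,T')\,\mathcal N_{H'}(dA)-\int\rho(A,T)\,\mathcal N_H(dA)\Bigr).
\end{equation}
The supremum is taken over all functions $\rho(A,T)=\max_i\bigl(c_i+\la f_i,w_{A,T}\ra\bigr)$ with $(f_i)$ balanced and $c_i\in\R$.
\end{definition}

The functions $\rho$ are convex and uniformly Lipschitz. Hence $D$ is finite, nonnegative and continuous in the four tensors. Two models with the same Fisher metric thus define a continuous function $D(\xi)$ on $M$.

\begin{proposition}\label{prop:D}
We have $D=0$ iff $T=T'$ and $H\ge H'$. If $d=1$ and $T=T'$, then $D=(\gamma'-\gamma)_+/(\pi\sqrt e)$.
\end{proposition}

\begin{proof}
If $T=T'$ and $H\ge H'$, then $D=0$ by Jensen's inequality.

For the converse let $f_0(u):=\frac12e^{-|u|^2/2}$. Then
\begin{equation}\label{eq:f0}
(f_0*\varphi)(0)-(f_0*\varphi)(v)\ge c\min(|v|^2,1),
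\end{equation}
and $\la f_0,w_{A,T}\ra$ is a linear function of $A$ alone. The moments of $h\varphi$ up to degree three can be prescribed arbitrarily with $h$ bounded. So for any symmetric tensors $X,Y$ of degrees two and three there is a bounded $h$ with
\[
\la h,w_{A,T}\ra=\la X,A\ra+\la Y,T\ra,\qquad h*\varphi=O(\min(|v|^2,1)).
\]
By (\ref{eq:f0}), the pair $f_0\pm th$ is balanced for small $t>0$. Taking $X=0$ and only one member of the pair gives $D\ge t|\la Y,T'-T\ra|$. Taking $Y=0$ and both members gives $D\ge t\sqrt{2/\pi}\,\bigl(H'(X,X)^{1/2}-H(X,X)^{1/2}\bigr)$. This proves the first claim.

Let $d=1$, $T=T'$ and $\gamma'>\gamma$. The slope of $\la f_i,w_{A,T}\ra$ in $A$ is $\frac12(f_i*\varphi)''(0)$. It is nonpositive, and it is at least $-\frac12\int|u^2-1|\varphi=-2\varphi(1)$. So the second derivative of $\rho$ in $A$ is a positive measure $\rho''$ of mass at most $2\varphi(1)$. For $\gamma>0$,
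\[
\frac d{d\gamma}\int\rho(\gamma z,T)\varphi(z)\,dz=\int\varphi(A/\gamma)\,\rho''(dA)\le2\varphi(1)\varphi(0)=\frac1{\pi\sqrt e}.
\]
Equality holds for the family consisting of $f_1=\operatorname{sign}(1-|u|)$ and the constant $(f_1*\varphi)(0)$, with $c_i=0$.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $\pb$ and $\pb'$ be smooth models over $M$ with the same Fisher metric, and let the nonempty compact set $\Theta$ be the closure of its interior. Then
\[
\lim_{n\to\infty}\sqrt n\,\delta_n(\pb,\pb')=\max_{\xi\in\Theta}D(\xi).
\]
The limit vanishes iff $T=T'$ and $H\ge H'$ on $\Theta$. If these relations hold on $M$, then $\delta_n(\pb,\pb')=O(n^{-1+\eta})$ for every $\eta>0$.
\end{theorem}

Every compact set is contained in a set $\Theta$ of this kind. So Theorem~\ref{thm:limit}, applied in both directions, proves Theorem~\ref{thm:main}(3).

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
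By Theorem~\ref{thm:normal} we may replace $\delta_n(\pb,\pb')$ by $\delta(G,G')$. Suppose first that $T=T'$ and $H\ge H'$ on $M$. Write $A=A'+A''$ with independent Gaussians of covariances $H'_y$ and $H_y-H'_y$, and draw $A'$ given $A$. The density in (\ref{eq:normal}) is affine in $A$, and $\E(A\mid A')=A'$. So this kernel maps $G_\xi$ exactly to $G'_\xi$, which proves the last assertion. In view of Proposition~\ref{prop:D}, it remains to compute the limit. We identify nearby tangent spaces by smooth orthonormal frames.

\emph{Step 1: a dual form of $D$.} Fix $y_0\in\Theta$ and $\kappa>0$; in this step all tensors are taken at $y_0$. Let $z$ be a standard Gaussian $2$-form. Partition its range into finitely many cells $C_j$, with probabilities $\alpha_j>0$ and barycentres $z_j$, such that replacing $z$ by the barycentre of its cell causes a mean error at most $\kappa$. Put
\[
A_j:=H^{1/2}z_j,\qquad A_j':=H'^{1/2}z_j,\qquad w_j:=w_{A_j,T},\qquad w'_j:=w_{A'_j,T'}.
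\]
Consider couplings $(\pi_{ij})$ of $(\alpha_j)$ with itself, and finitely supported nonnegative measures $\mu_j$ on $V$ with total mass $b:=\sum_j\mu_j(V)$. Let
\[
r_j:=\alpha_jw'_j-\sum_i\pi_{ij}w_i-\mu_j*\varphi+b\alpha_j\varphi .
\]
We claim that these data can be chosen so that
\begin{equation}\label{eq:primal}
\sum_j\|r_j\|_{L^1}\le D(y_0)+C\kappa,
\end{equation}
with $C$ independent of $\kappa$.

The tuples $(r_j)$ form a convex set. By the Hahn--Banach theorem, its distance from zero is $\sup_{|f_j|\le1}\inf_{\pi,\mu}\sum_j\la f_j,r_j\ra$. The infimum over the $\mu_j$ is $-\infty$ unless $(f_j*\varphi)(v)\le\sum_i\alpha_i(f_i*\varphi)(0)$ for all $j$ and $v$, that is, unless $(f_j)$ is balanced. In that case it is attained at $\mu_j=0$. Duality for the finite transport problem gives numbers $c_j$ with
\[
\max_\pi\sum_{i,j}\pi_{ij}\la f_j,w_i\ra=\sum_i\alpha_i\rho(A_i,T)-\sum_j\alpha_jc_j,
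\]
where $\rho$ is formed from $(f_j)$ and $(c_j)$. The infimum is therefore at most $\sum_j\alpha_j\bigl(\rho(A'_j,T')-\rho(A_j,T)\bigr)\le D(y_0)+C\kappa$. Enlarging $C$, we obtain (\ref{eq:primal}).

\emph{Step 2: the upper bound.} For $y$ near $y_0$ define a kernel $K$ as follows. Given $(y,A)$, draw $z$ from its conditional law given $H_y^{1/2}z=A$, and let $C_i$ be its cell. With probability $1-b\eps$, keep $y$ and choose $j$ with probability $\pi_{ij}/\alpha_i$. Otherwise choose a pair $(j,v)$, each with probability $\eps\mu_j(\{v\})$, and replace $y$ by $\exp_y(-\eps v)$. Finally draw a standard Gaussian $z'$ conditioned on $C_j$, and output the current point $y$ together with $H_y'^{1/2}z'$.

Apply $K$ to $G_\xi$. For $z'\in C_j$, the density of $(y,z')$ with respect to $\eps^{-d}dy$ times the Gaussian measure is
\[
(1-b\eps)\Bigl(\varphi+\frac\eps{\alpha_j}\sum_i\pi_{ij}w_i\Bigr)+\frac\eps{\alpha_j}\mu_j*\varphi=\varphi+\eps\Bigl(w'_j-\frac{r_j}{\alpha_j}\Bigr)+O(\eps^2)\text{ in }L^1,
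\]
evaluated at $u(y,\xi)$. This holds up to an error of norm $\eps\,o(1)$ as $n\to\infty$ and $\xi\to y_0$. The error accounts for the variation of $T$ and $H^{1/2}$ near $y_0$, and for the fact that the jump sends $u$ to $u+v+o(1)$. On the other hand, $G'_\xi$ is the image of the density $\varphi+\eps w_{H_y'^{1/2}z',T_y'}$ under the same output map. By (\ref{eq:primal}),
\[
\|K_*G_\xi-G'_\xi\|\le\eps\bigl(D(y_0)+C\kappa\bigr)
\]
for all $\xi$ in a neighbourhood of $y_0$ and all large $n$.

Cover $\Theta$ by finitely many such neighbourhoods, with kernels $K^s$. Take a subordinate smooth partition of unity $(\chi_s)$ near $\Theta$, and use the kernel $\sum_s\chi_s(y)K^s$. It maps $G_\xi$ to
\[
\sum_s\chi_s(\xi)K^s_*G_\xi+\sum_sK^s_*\bigl((\chi_s(y)-\chi_s(\xi))G_\xi\bigr).
\]
For a function $h$ of $y$, each $K^s$ maps $hG_\xi$ to $hG'_\xi$ up to $O(\eps\sup|h|)$. On the support of $G_\xi$ the functions $\chi_s(y)-\chi_s(\xi)$ are $O(\eps\log n)$, and their sum is zero. So the second sum has norm $O^*(\eps^2)$. As $\kappa$ is arbitrary, $\limsup\eps^{-1}\delta(G,G')\le\max_\Theta D$.

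\emph{Step 3: the lower bound.} Fix an interior point $\xi_0$ of $\Theta$ and a function $\rho$ as in (\ref{eq:D}). Replacing $(f_i,c_i)$ by $((1-t)f_i+tf_0,(1-t)c_i)$ multiplies the difference in (\ref{eq:D}) by $1-t$. By (\ref{eq:f0}) we may thus assume that
\begin{equation}\label{eq:strict}
(f_i*\varphi)(v)\le\bar f-\kappa\min(|v|^2,1)
\end{equation}
for some $\kappa>0$, where $\bar f$ is the common value at the origin. Let $f_i^n$ equal $f_i$ for $|u|\le\log n$ and $-1$ elsewhere.

Take a prior density $\theta$ which is the square of a smooth function and is supported in $\Theta$, close to $\xi_0$. Consider the decision problem whose actions are the pairs $(a,i)$, with $a$ in a fixed neighbourhood of the support of $\theta$. The gain at $\xi$ is $f^n_i(u(a,\xi))+\eps c_i$. Let $\Psi(y,A;a,i)$ be the integral over $\xi$ of this gain times $\theta(\xi)$ times the density of $G_\xi$ with respect to $\mathcal N_{H_y}(dA)\,dy$. It vanishes unless $y$ is within $\eps\log n$ of the support of $\theta$.

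Suppose that $v:=u(a,y)$ satisfies $|v|\le2\log n$, and integrate in the variable $u':=u(a,\xi)$. The usual expansions in normal coordinates give
\begin{gather*}
d\xi=\eps^d(1+O^*(\eps^2))\,du',\qquad |u(y,\xi)|^2=|u'-v|^2+O^*(\eps^2),\\
u(y,\xi)=u'-v+O^*(\eps),\qquad\theta(\xi)=\theta(y)+\eps\,d\theta_y(u'-v)+O^*(\eps^2).
\end{gather*}
Hence, up to $O^*(\eps^2)(1+|A|)$,
\[
\Psi=\theta(y)\Bigl((f^n_i*\varphi)(v)+\eps c_i+\eps\la f^n_i,w_{A,T_y}(\cdot-v)\ra\Bigr)+\eps\,d\theta_y\bigl(\nabla(f^n_i*\varphi)(v)\bigr).
\]
Here $f_i^n\le f_i$. At $v=0$, replacing $f_i^n$ by $f_i$ has a negligible effect, and $\nabla(f_i*\varphi)(0)=0$. The coefficients of $\eps$ are bounded and Lipschitz in $v$. With $s:=\min(|v|,1)$, it follows from (\ref{eq:strict}) that, up to the same error,
\[
\Psi\le\theta(y)\bigl(\bar f+\eps\rho(A,T_y)\bigr)-\kappa\theta(y)s^2+C\eps s\bigl((1+|A|)\theta(y)+|d\theta_y|\bigr).
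\]
Since $|d\theta|^2\le C\theta$, maximizing over $s$ yields
\begin{equation}\label{eq:gain}
\Psi\le\theta(y)\bigl(\bar f+\eps\rho(A,T_y)\bigr)+O^*(\eps^2)(1+|A|)^2.
\end{equation}
If instead $\dist(a,y)>2\eps\log n$, then $\Psi=\theta(y)(-1+\eps c_i)+O^*(\eps^2)(1+|A|)$. Then (\ref{eq:gain}) holds as well, because $\bar f\ge-1+\kappa$ and $\rho(A,T_y)\ge c_i-C(1+|A|)$.

For $a=y$ and the index $i$ attaining $\rho(A,T_y)$, equality holds in (\ref{eq:gain}) up to the stated error. The optimal expected gain for $G$ is therefore
\[
\bar f+\eps\int\theta(y)\int\rho(A,T_y)\,\mathcal N_{H_y}(dA)\,dy+O^*(\eps^2),
\]
and the same formula holds for $G'$ with $T'$ and $H'$. As the gain function is bounded by $1+O(\eps)$, the optimal gain for $G'$ exceeds that for $G$ by at most $(1+O(\eps))\delta(G,G')$. Let $n\to\infty$, then let $\theta$ concentrate at $\xi_0$, and take the supremum over $\rho$. This gives $\liminf\eps^{-1}\delta(G,G')\ge D(\xi_0)$. Since $D$ is continuous and the interior of $\Theta$ is dense in $\Theta$, the proof is complete.
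\end{proof}

\begin{example}
Let $\pb$ be the normal location model with variance $2$, and let $\pb'$ be the standard Cauchy location model. Both have $\g=\frac12d\xi^2$ and $T=0$, so they define the same statistical manifold. Clearly $\gamma=0$. Under the Cauchy law, $\omega-\xi=\tan(t/2)$ with $t$ uniform on $(-\pi,\pi)$. Then $\partial_\xi\ell=\sin t$ and $\partial_\xi^2\ell=-\cos t-\cos^2t$, which gives $\gamma'^2=5/2$. On every compact interval,
\[
\delta_n(\pb,\pb')\sim\frac1\pi\sqrt{\frac5{2en}},\qquad\delta_n(\pb',\pb)=O(n^{-1+\eta}).
\]
So the Cauchy sample is strictly more informative than the normal one at second order.
\end{example}

\begin{example}\label{ex:same}
Two models can agree in all the tensors $\tau^r$ and still differ at level one. Let $h\ne0$ be a smooth even function on $\R$ with compact support, $|h|<1$ and $\int h\varphi=0$. Put
\[
\nu_\pm:=(1\pm h)\varphi,\qquad a_\pm(s):=\nu_\pm(s)^{-1}\int_s^\infty t\,\nu_\pm(t)\,dt .
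\]
The functions $a_\pm$ are positive and equal to one for large $|s|$, but they are not identically one. Let $s_\pm$ solve $\dot s_\pm=a_\pm(s_\pm)$ with $s_\pm(0)=0$. Then $f_\pm:=\nu_\pm(s_\pm)\dot s_\pm$ is a probability density with logarithmic derivative $-s_\pm$, and $s_\pm$ maps it to $\nu_\pm$.

Let $\pb'(\xi)$ have the density $\frac12f_\pm(\omega-\xi)$ on $\{+,-\}\times\R$. Its score has the law $\frac12(\nu_++\nu_-)=\varphi$. So $\pb'$ has the same tensors $\tau^r$, for all $r$, as the normal location model $\pb$ with variance one. But $H=0$, whereas $H'$ is the variance of $a_\pm(s_\pm)$, which is positive. By Theorem~\ref{thm:limit}, $\sqrt n\,\Delta_n$ has a positive limit on every compact interval.
\end{example}

This does not conflict with the classification in \cite{SAJL}. That result concerns tensors pulled back from spaces of measures, which involve only the first derivative of $\pb$. The complete system of Theorem~\ref{thm:main} requires the canonical tensors on tangent vectors of every order.

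\end{document}
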